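\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\hz}{\hat{0}}
\newcommand{\ho}{\hat{1}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title{Echelon Partitions:\\ a $q$-Analogue of the Partition Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ehrenborg and Readdy showed that the M\"obius function of the extended
$r$-divisible partition lattice counts permutations with a periodic descent
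set. They asked for a $q$-analogue of the partition lattice in which this
theorem has a natural $q$-analogue. We construct one. Its elements are the
direct sum decompositions of $\F_q^N$ that Gaussian elimination produces from
flags. The $r$-divisible elements form a $CL$-shellable lattice whose M\"obius
function counts the same permutations by inversions. We also treat arbitrary
descent sets, and compute the cohomology of every filter defined by block
dimensions. Finally, no exponential Dowling structure has these M\"obius
numbers, so one of the axioms has to be relaxed.
\end{abstract}

\section{Introduction}

Sylvester~\cite{Sylvester} found that the M\"obius function of the lattice of
partitions into blocks of even size is, up to sign, a tangent number.
Stanley~\cite{Stanley_es} placed this fact in his theory of exponential
structures, and showed that the M\"obius function of the $r$-divisible
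partition lattice counts permutations with descent set $\{r,2r,\ldots\}$.
Calderbank, Hanlon and Robinson~\cite{CHR} determined the associated
representation, and Wachs~\cite{Wachs} proved shellability and gave bases for
the homology.

Ehrenborg and Readdy~\cite{ER} extended Stanley's theorem. For $m=rn+k+1$ their
lattice $\Pi_m^{r,k+1}$ consists of a minimal element $\hz$ and the partitions
of $\{1,\ldots,m\}$ in which the block containing $m$ has size at least $k+1$
and all other blocks have size divisible by $r$. Its M\"obius function counts,
up to sign, the permutations of $m-1$ letters with descent set
$\{r,2r,\ldots,nr\}$. Arbitrary descent sets were later treated by Ehrenborg and
Jung~\cite{EJ}, and general filters by Ehrenborg and Hedmark~\cite{EH}.

On the side of permutations these results have a classical refinement. For
$S\subseteq\{1,\ldots,N-1\}$ put
\[
  \beta_q(S)=\sum_{\sigma} q^{\inv(\sigma)},
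\]
where $\sigma$ ranges over the permutations of $\{1,\ldots,N\}$ with descent set
$S$. The generating function identity in~\cite[Section~5]{ER} is proved for
$\beta_q$, but only its value at $q=1$ is matched with a lattice. Accordingly,
Ehrenborg and Readdy asked in~\cite[Section~7]{ER} for a $q$-analogue of the
partition lattice in which their theorem has a natural $q$-analogue.

Several $q$-analogues of the partition lattice are known. They include the
Dowling lattice~\cite{Dowling}, the posets of Bennett, Dempsey and
Sagan~\cite{BDS}, and Stanley's poset of all direct sum decompositions of a
finite vector space~\cite{Stanley_es}, which Welker~\cite{Welker} proved to be
shellable. To our knowledge none of them produces $\beta_q$. Rank-selected
subspace lattices do produce it~\cite{Stanley_binomial}, but they are analogues
of rank-selected Boolean algebras and in general are not lattices. Our main
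result answers the question.

\begin{theorem}\label{theorem_main}
Let $q$ be a prime power, let $r$, $k$ and $n$ be positive integers, and put
$m=rn+k+1$. The poset $\Pi_m^{r,k+1}(q)$ of Definition~\ref{definition_r} has
the following properties.
\begin{itemize}
\item[(a)] It is a graded lattice. It has an order-preserving map onto
$\Pi_m^{r,k+1}$, and the size of each fiber is a polynomial in $q$ with value
$1$ at $q=1$.
\item[(b)] It is $CL$-shellable.
\item[(c)] Its proper part is homotopy equivalent to a wedge of
$\beta_q(\{r,2r,\ldots,nr\})$ spheres of dimension $n-1$, where the permutations
have $m-1$ letters. In particular,
\[
  \mu\bigl(\Pi_m^{r,k+1}(q)\bigr)=(-1)^{n-1}\cdot\beta_q(\{r,2r,\ldots,nr\}).
\]
\end{itemize}
\end{theorem}

Gaussian elimination splits each flag of subspaces into a list of blocks in a
canonical way, and we forget the order of this list. For sets the blocks can be
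listed in any order. For vector spaces the possible orders are the linear
extensions of a poset, which becomes an antichain at $q=1$.

Section~\ref{section_lattice} contains the construction. In
Section~\ref{section_intervals} we describe the intervals and prove the lattice
property. In Section~\ref{section_Mobius} we obtain Eulerian generating
functions for the M\"obius functions of restricted posets, and show that no
exponential Dowling structure could have served in
Theorem~\ref{theorem_main}. Section~\ref{section_permutations} makes the
connection with permutations, for all descent sets and for all filters defined
by block dimensions. In Section~\ref{section_shelling} we prove shellability
for a family that includes the lattices of Theorem~\ref{theorem_main}. The last
section states what remains open.

\section{Echelon partitions}\label{section_lattice}

Let $V=\F_q^N$, with standard basis $e_1,\ldots,e_N$. The \emph{pivot} of a
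non-zero vector is the index of its last non-zero coordinate. For a subspace $U$
let $p(U)$ be the set of pivots of its non-zero vectors, and put
\[
  U^{\circ}=\{v\in V : v_i=0 \text{ for all } i\in p(U)\}.
\]
We use three standard facts about row reduction.
\begin{itemize}
\item[(G1)] We have $|p(U)|=\dim U$. There is a unique \emph{reduced basis}
$(u_i)_{i\in p(U)}$ of $U$ in which $u_i$ has pivot $i$, has $i$th coordinate
$1$, and vanishes at the other elements of $p(U)$.
\item[(G2)] A sum of subspaces with disjoint pivot sets is direct, and its pivot
set is the union of theirs.
\item[(G3)] If $U\subseteq W$, then $W\cap U^{\circ}$ is a complement of $U$ in
$W$, and its pivot set is $p(W)-p(U)$.
\end{itemize}

\begin{definition}
An \emph{echelon partition} of $V$ is a pair $x=(Z,\{B_1,\ldots,B_\ell\})$,
consisting of a subspace $Z$, the \emph{zero block}, and an unordered set of
non-zero subspaces, the \emph{blocks}, such that the following conditions hold.
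\begin{itemize}
\item[(P1)] The sets $p(Z),p(B_1),\ldots,p(B_\ell)$ are disjoint and have union
$\{1,\ldots,N\}$.
\item[(P2)] Every block is contained in $Z^{\circ}$.
\item[(P3)] Draw an arrow $B\to C$ between distinct blocks when
$B\not\subseteq C^{\circ}$. The resulting directed graph is acyclic.
\end{itemize}
The zero block and the blocks are the \emph{parts} of $x$. We write $\ell(x)$
for the number of blocks, and $P_x$ for the poset on the blocks in which $B<C$
when a directed path leads from $B$ to $C$.
\end{definition}

By (G2) the space $V$ is the direct sum of the parts. Write $x\le y$ when every
part of $x$ is contained in a part of $y$ and the zero block of $x$ is contained
in that of $y$. Each part of $y$ is then the sum of the parts of $x$ that it
contains. Denote the resulting poset by $\Pi_{N+1}(q)$. Its maximal element is
$\ho=(V,\emptyset)$.

\begin{definition}\label{definition_r}
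Let $r\ge1$ and $k,n\ge0$, and put $N=rn+k$ and $m=N+1$. The poset
$\Pi_m^{r,k+1}(q)$ consists of the echelon partitions of $\F_q^N$ whose zero
block has dimension at least $k$ and whose blocks have dimension divisible by
$r$, together with a new minimal element $\hz$.
\end{definition}

Replace each part of $x$ by its pivot set, and add $N+1$ to the pivot set of the
zero block. This gives an element $p(x)$ of the partition lattice $\Pi_{N+1}$.

\begin{proposition}\label{proposition_q1}
The map $p:\Pi_{N+1}(q)\to\Pi_{N+1}$ is order-preserving, and it restricts to an
isomorphism on the echelon partitions whose parts are coordinate subspaces. The
size of each fiber is a polynomial in $q$ with value $1$ at $q=1$.
\end{proposition}

\begin{proof}
The first sentence is immediate. For the second, fix the pivot sets. The reduced
bases of the parts are the columns of an upper unitriangular matrix, and this
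matrix determines $x$. The matrices that occur are described by three
conditions: the entry $(i,j)$ vanishes when $i\ne j$ are pivots of the same
part, (P2) holds, and (P3) holds. Each condition depends only on the set $E$ of
non-zero positions above the diagonal. Hence the fiber has
$\sum_E(q-1)^{|E|}$ elements, where $E$ ranges over a family that does not depend
on $q$ and contains the empty set.
\end{proof}

\begin{example}
For $N=2$ there are $q$ minimal elements
$(0,\{\langle e_1\rangle,\langle e_2+ae_1\rangle\})$. There are $q+2$ coatoms,
namely $(0,\{V\})$ and $(Z,\{Z^{\circ}\})$ for each line $Z$. The minimal element
with $a=0$ lies below three coatoms, as in $\Pi_3$. For $a\neq0$ there is an
arrow $\langle e_2+ae_1\rangle\to\langle e_1\rangle$, and the element lies below
two coatoms.
\end{example}

A \emph{flag} is a strictly increasing chain
$F=(F_0\subset F_1\subset\cdots\subset F_\ell=V)$ of subspaces, where $\ell\ge0$
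and $F_0$ may be zero. Define
\[
  B_i=F_i\cap F_{i-1}^{\circ}, \qquad \phi(F)=(F_0,\{B_1,\ldots,B_\ell\}).
\]

\begin{lemma}\label{lemma_flags}
The map sending $F$ to $\phi(F)$ together with the list $B_1,\ldots,B_\ell$ is a
bijection from flags to pairs consisting of an echelon partition $x$ and a
linear extension of $P_x$.
\end{lemma}

\begin{proof}
By (G3) we have $p(B_i)=p(F_i)-p(F_{i-1})$, which gives (P1). For $i<j$ the block
$B_j$ lies in $F_{j-1}^{\circ}$, and hence in both $F_0^{\circ}$ and
$B_i^{\circ}$. Thus (P2) holds and all arrows point forward in the list.

Conversely, given $x$ and a linear extension, put $F_i=Z+B_1+\cdots+B_i$. By (G2)
we have
$F_{i-1}^{\circ}=Z^{\circ}\cap B_1^{\circ}\cap\cdots\cap B_{i-1}^{\circ}$, and
this space contains $B_i$. Comparing dimensions gives
$B_i=F_i\cap F_{i-1}^{\circ}$.
\end{proof}

\section{Intervals and the lattice property}\label{section_intervals}

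For a finite poset $P$ let $O(P)$ be the set of pairs $(I,\rho)$ of the following
kind. The set $I$ is a lower order ideal of $P$, called the \emph{zero class}.
The partition $\rho$ of $P-I$ admits a listing of its classes such that, whenever
$u<v$ in $P-I$, the class of $u$ is not later than the class of $v$. Order $O(P)$
by refinement, requiring inclusion of the zero classes. This is the order
congruence lattice of $P$ with a minimum adjoined; see~\cite{JS,SW}. For an
antichain on $\ell$ elements it is $\Pi_{\ell+1}$.

\begin{proposition}\label{proposition_upper}
Summing the parts in each class gives an isomorphism $O(P_x)\cong[x,\ho]$. If $y$
covers $x$, then $\ell(y)=\ell(x)-1$.
\end{proposition}

\begin{proof}
Let $\mathcal C$ and $\mathcal D$ be disjoint sets of blocks of $x$. By (G2),
\begin{equation}\label{equation_arrows}
  \sum_{B\in\mathcal C}B\subseteq\Bigl(\sum_{B\in\mathcal D}B\Bigr)^{\circ}
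  \quad\Longleftrightarrow\quad
  \text{no arrow leads from $\mathcal C$ to $\mathcal D$}.
\end{equation}
Choose any set $I$ of blocks and any partition of the other blocks. Add the
members of $I$ to $Z$, and sum each remaining class. The result satisfies (P1).
By~\eqref{equation_arrows} it satisfies (P2) exactly when no arrow enters $I$
from outside. It satisfies (P3) exactly when the classes can be listed so that
the arrows between them point forward. These are the conditions defining
$O(P_x)$.

Now let $x<y$. List the classes of $y$ in this way with the zero class first, and
list each class along a linear extension. This gives a linear extension of
$P_x$; write $Z$ in front of it. Some two neighbors in this list lie in the same
part of $y$. Merging them gives an element $z$ with $x<z\le y$ and
$\ell(z)=\ell(x)-1$.
\end{proof}

Lower ideals factor exactly as they do in an exponential Dowling structure. Let
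$Q_i(q)$ be the poset of echelon partitions of $\F_q^i$ with zero block $0$.

\begin{proposition}
The elements below $x=(Z,\{B_1,\ldots,B_\ell\})$ form a poset isomorphic to
$\Pi_{\dim Z+1}(q)\times Q_{\dim B_1}(q)\times\cdots\times Q_{\dim B_\ell}(q)$.
\end{proposition}

\begin{proof}
Projection onto the coordinates in $p(U)$ identifies a subspace $U$ with
$\F_q^{\dim U}$. It preserves pivots and vanishing at pivots. So an element
$w\le x$ restricts to an echelon partition of each part of $x$. Conversely, any
choice of such restrictions satisfies (P1) and (P2). To verify (P3), list $Z$
first and then the blocks of $x$ along a linear extension. Replace each of these
parts by a linear extension of the blocks chosen inside it. All arrows then point
forward.
\end{proof}

For a lower order ideal $I$ of $P_x$ put $U_I=Z+\sum_{B\in I}B$, and let $\J(x)$
be the set of all these subspaces. Since $V$ is the direct sum of the parts,
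$U_I+U_{I'}=U_{I\cup I'}$ and $U_I\cap U_{I'}=U_{I\cap I'}$. The least element of
$\J(x)$ is $Z$ and the greatest is $V$.

\begin{lemma}\label{lemma_J}
A flag $F$ satisfies $\phi(F)\ge x$ if and only if all its members lie in
$\J(x)$.
\end{lemma}

\begin{proof}
Suppose $F_i=U_{I_i}$ for all $i$. The ideal $I_0$ and the differences
$I_i-I_{i-1}$ form an element of $O(P_x)$, and so give an element $y\ge x$. The
differences, in this order, are a linear extension of $P_y$ whose flag is $F$.
Thus $\phi(F)=y$.

Conversely, suppose $\phi(F)\ge x$. Then $F_i$ is the sum of $Z$ and a set of
blocks of $x$, and the other blocks of $x$ lie in $F_i^{\circ}$. No arrow enters
this set from outside, so it is an ideal.
\end{proof}

\begin{theorem}\label{theorem_lattice}
Any two elements of $\Pi_{N+1}(q)$ have a least upper bound. Consequently every
non-empty filter of $\Pi_{N+1}(q)$, with $\hz$ adjoined, is a lattice.
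\end{theorem}

\begin{proof}
Given $x$ and $x'$, the set $D=\J(x)\cap\J(x')$ contains $V$ and is closed under
sums and intersections. Let $F$ be a maximal chain of $D$. By
Lemma~\ref{lemma_J} the element $y=\phi(F)$ is a common upper bound.

We claim that $D\subseteq\J(y)$. Let $U\in D$, and write $U=U_I$ and
$F_i=U_{I_i}$ in terms of ideals of $P_x$. Since $F_0$ is the least element of
$D$, we have $I_0\subseteq I$. The subspace $F_{i-1}+(U\cap F_i)$ belongs to $D$,
so by maximality it is $F_{i-1}$ or $F_i$. Hence $I$ either contains
$I_i-I_{i-1}$ or is disjoint from it. Therefore $U$ is the sum of $F_0$ and a set
of blocks of $y$. By~\eqref{equation_arrows} this set is an ideal of $P_y$, which
proves the claim.

Any common upper bound has the form $\phi(G)$ for a flag $G$. By
Lemma~\ref{lemma_J} the members of $G$ lie in $D\subseteq\J(y)$, and so
$\phi(G)\ge y$.
\end{proof}

The minimal elements of $\Pi_m^{r,k+1}(q)-\{\hz\}$ have a zero block of dimension
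$k$ and $n$ blocks of dimension $r$, since a larger part can be split by dividing
its reduced basis. Propositions~\ref{proposition_q1} and~\ref{proposition_upper}
and Theorem~\ref{theorem_lattice} therefore prove
Theorem~\ref{theorem_main}(a).

\section{The M\"obius function of restricted posets}\label{section_Mobius}

Let $e(P)$ denote the number of linear extensions of $P$. The next formula is
also a case of a theorem of Jen\v{c}a and Sarkoci~\cite{JS}.

\begin{proposition}\label{proposition_mu}
In $\Pi_{N+1}(q)$ we have $\mu(x,\ho)=(-1)^{\ell(x)}\cdot e(P_x)$.
\end{proposition}

\begin{proof}
The formula holds for $x=\ho$. For $x\ne\ho$, Lemmas~\ref{lemma_flags}
and~\ref{lemma_J} give
\[
  \sum_{y\ge x}(-1)^{\ell(y)}e(P_y)=\sum_{F\subseteq\J(x)}(-1)^{\ell(\phi(F))}.
\]
Inserting or deleting the least element of $\J(x)$ is a sign-reversing involution
on these flags. So the sum vanishes, and the defining recursion of the M\"obius
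function is satisfied.
\end{proof}

Write $[i]=1+q+\cdots+q^{i-1}$ and $[i]!=[1]\cdot[2]\cdots[i]$.

\begin{theorem}\label{theorem_compositional}
Given complex numbers $f(1),f(2),\ldots$ and $g(0),g(1),\ldots$, define
\[
  h(N)=\sum_{x=(Z,\pi)\in\Pi_{N+1}(q)}
       \mu(x,\ho)\cdot g(\dim Z)\cdot\prod_{B\in\pi}f(\dim B).
\]
Then
\[
  \sum_{N\ge0}h(N)\frac{z^N}{[N]!}
  =\Bigl(\sum_{b\ge0}g(b)\frac{z^b}{[b]!}\Bigr)\cdot
   \Bigl(1+\sum_{i\ge1}f(i)\frac{z^i}{[i]!}\Bigr)^{-1}.
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{proposition_mu} and Lemma~\ref{lemma_flags}, the number
$h(N)$ is a sum over flags. A flag with $\dim F_0=b$ and
$\dim F_i/F_{i-1}=c_i$ contributes $(-1)^{\ell}g(b)f(c_1)\cdots f(c_\ell)$. There
are $[N]!/([b]!\cdot[c_1]!\cdots[c_\ell]!)$ such flags. Now sum the geometric
series in $\ell$.
\end{proof}

Let $I$ be a semigroup of positive integers, and let $J$ be a set of non-negative
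integers with $I+J\subseteq J$. For $N\in J$ the echelon partitions with
$\dim Z\in J$ and all block dimensions in $I$ form a filter. Let
$\Pi_{N+1}^{I,J}(q)$ be this filter with $\hz$ adjoined. Taking $f$ and $g$ to be
the indicator functions of $I$ and $J$, and using
$\mu(\hz,\ho)=-\sum_{x\neq\hz}\mu(x,\ho)$, we obtain a $q$-analogue of the case
$s=1$ of the semigroup formula in~\cite[Section~4]{ER}.

\begin{corollary}
We have
\[
  \sum_{N\in J}\mu\bigl(\Pi_{N+1}^{I,J}(q)\bigr)\frac{z^N}{[N]!}
  =-\Bigl(\sum_{b\in J}\frac{z^b}{[b]!}\Bigr)\cdot
    \Bigl(1+\sum_{i\in I}\frac{z^i}{[i]!}\Bigr)^{-1}.
\]
\end{corollary}

In an exponential Dowling structure every upper interval is a Dowling lattice,
whereas the upper intervals of $\Pi_{N+1}(q)$ vary. Some departure from the
axioms is forced. We use the notation $R_n^{(r,k)}$ of~\cite[Section~3]{ER} for
the restriction of a structure to block sizes divisible by $r$ and zero block of
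size at least $k$.

\begin{proposition}
Fix a prime power $q$ and a positive integer $r$. No exponential Dowling
structure satisfies $|\mu(R_1^{(r,k)}\cup\{\hz\})|=\beta_q(\{r\})$ for all
$k\ge1$, where the permutations have $r+k$ letters.
\end{proposition}

\begin{proof}
Let $c(k)$ be the number of elements of $R_{r+k}$ having a zero block of size $k$
and one block of size $r$. The M\"obius function in question is $c(k)-1$. Since
$\beta_q(\{r\})+1=[r+k]!/([r]!\cdot[k]!)$, the hypothesis says that $c(k)$ is this
Gaussian coefficient. Hence $c(k)\equiv1\pmod q$.

Let $a$ and $b$ be the denominator sequences of the Dowling structure and of its
associated exponential structure, and let $s$ be the order of the group.
By~\cite[Proposition~3.3]{ER}, the number of elements of $R_{rn+k}$ having a zero
block of size $k$ and $n$ blocks of size $r$ is
\[
  \frac{a(rn+k)\cdot s^{rn+k}\cdot(rn+k)!}
       {a(k)\cdot s^k\cdot k!\cdot(b(r)\cdot s\cdot r!)^n\cdot n!}
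  =\frac{c(k)\cdot c(k+r)\cdots c(k+(n-1)r)}{n!}.
\]
This is not an integer when $n$ is the prime dividing $q$.
\end{proof}

\section{Permutations and partitions with restricted block dimensions}
\label{section_permutations}

Let $\Delta$ be a simplicial complex whose vertices lie in $\{0,1,\ldots,N-1\}$.
Let $\B_\Delta$ be the simplicial complex of chains of proper subspaces of $V$
whose set of dimensions belongs to $\Delta$. Appending $V$ turns each face into a
flag. Define
\[
  \Pi_\Delta(q)=\{\phi(F): F\text{ is a non-empty face of }\B_\Delta\},
\]
with the order induced from $\Pi_{N+1}(q)$.

Call $\Delta$ \emph{symmetric} if, for every face $\{d_0<\cdots<d_{\ell-1}\}$,
keeping $d_0$ and permuting the gaps $d_1-d_0,\ldots,N-d_{\ell-1}$ again gives a
face. The sets $\Pi_\Delta(q)\cup\{\ho\}$ with $\Delta$ symmetric are exactly the
non-empty filters in which membership depends only on $\dim Z$ and the multiset
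of block dimensions.

The proof of the next theorem follows the method of Ehrenborg and
Jung~\cite{EJ}, who applied Quillen's fiber lemma to the map that forgets the
order of the blocks of an ordered set partition. The lemma~\cite{Quillen} says
that an order-preserving or order-reversing map of posets is a homotopy
equivalence if the preimage of every principal filter is contractible.

\begin{theorem}\label{theorem_equivalence}
If $\Delta$ is a simplex or is symmetric, then the order complex of
$\Pi_\Delta(q)$ is homotopy equivalent to $\B_\Delta$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma_J} the map $\phi$ is order-reversing on the non-empty faces
of $\B_\Delta$. Let $x\in\Pi_\Delta(q)$ have zero block $Z$. By the same lemma,
the preimage of the filter generated by $x$ consists of the non-empty faces whose
vertices lie in $\J(x)-\{V\}$. It is enough to show that this subcomplex is a
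cone with apex $Z$.

If $\Delta$ is a simplex, this holds because $\dim Z$ is a vertex of $\Delta$ and
$Z$ is the least element of $\J(x)$. Suppose that $\Delta$ is symmetric. The
maximal chains of $\J(x)$ come from the linear extensions of $P_x$, so they all
start at $Z$ and have the same gaps up to order. One of them gives a face of
$\B_\Delta$, hence all of them do. The subcomplex is then the order complex of
$\J(x)-\{V\}$, which is a cone with apex $Z$.
\end{proof}

We recall the following facts~\cite{Bjorner,Stanley_binomial}. The complex of
chains of non-zero proper subspaces of $V$ is shellable. In any shelling, the
number of facets whose restriction has dimension set $D$ is $\beta_q(D)$. The
subcomplex of chains with dimensions in a set $S$ is homotopy equivalent to a
wedge of $\beta_q(S)$ spheres of dimension $|S|-1$.

\begin{corollary}\label{corollary_descent}
Let $S$ be a non-empty subset of $\{1,\ldots,N-1\}$, and let $\Delta$ be the
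simplex on $S$. Then $\Pi_\Delta(q)$ is homotopy equivalent to a wedge of
$\beta_q(S)$ spheres of dimension $|S|-1$, and
$\mu(\Pi_\Delta(q)\cup\{\hz,\ho\})=(-1)^{|S|-1}\beta_q(S)$.
\end{corollary}

Thus every descent statistic $\beta_q(S)$ is, up to sign, the M\"obius function
of a subposet of $\Pi_{N+1}(q)$. This is the $q$-analogue of the theorem of
Ehrenborg and Jung~\cite{EJ}.

\begin{proof}[Proof of Theorem~\ref{theorem_main}(c)]
The proper part of $\Pi_m^{r,k+1}(q)$ is $\Pi_\Delta(q)$, where $\Delta$ is the
simplex on $S=\{k,k+r,\ldots,k+(n-1)r\}$. Conjugation by the reversing permutation
preserves inversions and replaces a descent at $i$ by a descent at $N-i$. Hence
$\beta_q(S)=\beta_q(\{r,2r,\ldots,nr\})$, and Corollary~\ref{corollary_descent}
applies.
\end{proof}

The sign is printed as $(-1)^n$ in~\cite{ER}; the case $n=1$ shows that it should
be $(-1)^{n-1}$. For $r=2$ and $k=1$ we obtain a $q$-analogue of Sylvester's
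theorem, with the $q$-tangent numbers as M\"obius numbers. For $r=2$ and $k=2$ we
obtain the $q$-secant numbers. When $k=0$ and $n\geq1$ the complex $\B_\Delta$ is
a cone with apex the zero subspace, so the proper part is contractible.

The following theorem is the $q$-analogue, for filters defined by block sizes, of
the decomposition found by Ehrenborg and Hedmark~\cite{EH}. Its proof uses the
basis that Garsia~\cite{Garsia} attaches to a shelling.

\begin{theorem}
Let $\Delta$ be symmetric. Then, with integer coefficients,
\[
  \widetilde H^{i}(\Pi_\Delta(q))\cong
  \bigoplus_{D\in\Delta,\ 0\notin D}
  \widetilde H^{\,i-|D|}(\lk_\Delta D)^{\oplus\beta_q(D)}.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{theorem_equivalence} we may work with $\B_\Delta$. The complex of
all chains of proper subspaces is a cone with apex $0$ over the shellable complex
above. Shell it, and let $R(\gamma)$ be the restriction of the facet $\gamma$ and
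$D(\gamma)$ the dimension set of $R(\gamma)$. Each face lies in exactly one
interval $[R(\gamma),\gamma]$. Moreover, $R(\gamma)\subseteq\gamma'$ implies that
$\gamma$ is not later than $\gamma'$.

For $S\in\Delta$ with $S\supseteq D(\gamma)$, let $f_{\gamma,S}$ be the cochain
that equals $1$ on the faces with dimension set $S$ containing $R(\gamma)$, and
$0$ elsewhere. The faces with dimension set $S$ correspond bijectively to the
facets $\gamma$ with $D(\gamma)\subseteq S$. Under this correspondence the matrix
of the $f_{\gamma,S}$ is unitriangular. So these cochains form a basis of the
augmented cochain complex of $\B_\Delta$.

Orient faces by increasing dimension. The coboundary of $f_{\gamma,S}$ is
$\sum\pm f_{\gamma,S\cup\{j\}}$, summed over $j\notin S$ with
$S\cup\{j\}\in\Delta$, with the signs of the coboundary in $\Delta$. The cochain
complex is therefore a direct sum over the facets $\gamma$ with
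$D(\gamma)\in\Delta$. The summand for $\gamma$ is the augmented cochain complex
of $\lk_\Delta D(\gamma)$, shifted by $|D(\gamma)|$.
\end{proof}

\section{$CL$-shellability}\label{section_shelling}

We use the criterion of Bj\"orner and Wachs~\cite{BW83,BW96}: a bounded poset is
$CL$-shellable if and only if it has a \emph{recursive atom ordering}. For a poset
of length at most one the trivial ordering is recursive. Otherwise, fix an
ordering of the atoms, and call an element covering the atom $f$ \emph{old} if it
lies above an atom earlier than $f$. The ordering is recursive if every atom $f$
satisfies the following two conditions.
\begin{itemize}
\item[(R1)] The interval $[f,\ho]$ has a recursive atom ordering in which the old
covers of $f$ come first.
\item[(R2)] If $y$ lies above $f$ and above an earlier atom, then $y$ lies above
an old cover of $f$.
\end{itemize}

Schweig and Woodroofe~\cite{SW} proved that order congruence lattices are
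$CL$-shellable. We need control over which atoms come first, and we obtain it
from a shelling of the order cone.

An atom of $O(P)$ is of one of three kinds. It may merge two elements forming a
cover relation of $P$, in which case we call it an \emph{edge}. It may merge two
incomparable elements. Finally, it may move a minimal element into the zero
class. For an atom $f$ let $P/f$ be the poset on the non-zero classes of $f$
generated by the relations of $P$. Then $[f,\ho]\cong O(P/f)$. Two observations
will be used repeatedly.
\begin{itemize}
\item[(E1)] The classes of an element $y\in O(P)$ are convex. Hence $y$ lies above
an edge if some class contains two comparable elements. If no class does, then
the zero class consists of minimal elements. In that case merging two elements of
one class, or moving one element of the zero class of $y$ into the zero class,
gives an atom below $y$.
\item[(E2)] Every edge of $O(P/f)$ lies above an edge of $O(P)$. Indeed, a cover
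relation between classes $A$ and $A'$ comes from a relation $u<v$ with $u\in A$
and $v\in A'$. A saturated chain from $u$ to $v$ stays inside $A\cup A'$, so one
of its steps goes from $A$ to $A'$.
\end{itemize}

Let $C(P)$ be the set of elements of $O(P)$ whose zero class is empty and whose
classes are connected subposets. These elements index the faces of the cone
\[
  \{t\in\mathbb R^P: t_u\le t_v \text{ whenever } u<v\},
\]
the dimension of a face being the number of classes;
see~\cite{Stanley_polytopes} and~\cite[Section~3]{PRW}. Modulo its lineality
space this is the cone over a convex polytope, so $C(P)$ is dual to the face
lattice of a polytope. By the theorem of Bruggesser and Mani~\cite{BM}, in the
form given in~\cite[Section~4]{BW83}, it has a recursive atom ordering. The atoms
of $C(P)$ are the edges, its covers are covers in $O(P)$, and its interval above
an edge $f$ is $C(P/f)$.

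\begin{lemma}\label{lemma_cone}
List the edges of $O(P)$ in a recursive atom ordering of $C(P)$, and then list the
other atoms in any order. The result is a recursive atom ordering of $O(P)$.
\end{lemma}

\begin{proof}
We use induction on $|P|$, the case $|P|\le1$ being trivial. Let $f$ be an atom.

Suppose first that $f$ is not an edge. By (E2) all edges of $O(P/f)$ are old. List
them first, in a recursive atom ordering of $C(P/f)$, then the other old covers,
and then the rest. By induction this proves (R1). For (R2), let $y$ lie above $f$
and above an earlier atom $e$. If $y$ lies above an edge of $O(P/f)$, we are done.
Otherwise, consider the two classes of the minimal element that $e$ merges, one
of which may be the zero class. They lie in different classes of $f$ and in the
same class of $y$. By (E1) applied to $P/f$, merging these two classes of $f$
gives a cover $z$ of $f$ with $e\le z\le y$.

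Now suppose that $f$ is an edge, so that all earlier atoms are edges. An old cover
of $f$ merges the two classes of $f$ that contain the ends of an earlier edge.
These classes are comparable in $P/f$, so the cover is an edge of $O(P/f)$. Thus
the old covers of $f$ are the same in $O(P)$ as in $C(P)$. By (R1) for $C(P)$ they
begin a recursive atom ordering of $C(P/f)$, which extends to $O(P/f)$ by
induction. This proves (R1).

For (R2), let $y$ lie above $f$ and above an earlier edge $e$. Split every class
of $y$, including the zero class, into its connected components, and regard all
the components as non-zero classes. This gives $y'\in C(P)$ with
$e,f\le y'\le y$. Now apply (R2) for $C(P)$ to $y'$.
\end{proof}

The next theorem contains Theorem~\ref{theorem_main}(b) as the case $t=d=r$. For
other values it concerns posets that need not be graded. These are pointed
$q$-analogues of the lattices with block sizes bounded from below that were
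studied by Bj\"orner and Wachs~\cite{BW96} and Browdy~\cite{Browdy}. We order the
atoms first by their reduced bases and then by their pivot sets. The first step
is in the spirit of Welker~\cite{Welker}, and the second adapts the ordering of
Wachs~\cite{Wachs}.

\begin{theorem}
Let $d$ and $t$ be positive integers with $d$ dividing $t$, and let $k\ge0$. Put
$I=\{t,t+d,t+2d,\ldots\}$ and $J=\{k,k+d,k+2d,\ldots\}$. Then
$\Pi_{N+1}^{I,J}(q)$ is $CL$-shellable for every $N\in J$.
\end{theorem}

\begin{proof}
For an element $y\ne\hz$ define $a(y)\le y$ as follows. List the reduced basis of
each part by increasing pivot. If the zero block has dimension less than $k+t$,
keep it. Otherwise let its first $k$ vectors span the new zero block, and treat
the remaining vectors as one more list. Cut each list other than the new zero
block into consecutive groups of size $t$, except that the last group has size at
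least $t$ and less than $2t$. These groups span the new blocks.

No arrow joins two groups from the same part of $y$, so $a(y)$ is an echelon
partition. It lies in our poset because $d$ divides $t$. The atoms are exactly
the elements with $\dim Z<k+t$ and all block dimensions less than $2t$, so $a(y)$
is an atom.

\emph{The ordering.} Order $\F_q$ linearly with $0$ first, and compare two vectors
at the last coordinate where they differ. For an echelon partition $x$ let
$v_i(x)$ be the vector with pivot $i$ in the reduced basis of a part of $x$. Then
\begin{equation}\label{equation_reduction}
  x\le y\quad\Longrightarrow\quad v_i(y)\le v_i(x)\ \text{ for all } i.
\end{equation}
Indeed, both vectors lie in one part of $y$. If they differ, the last coordinate
where they differ is a pivot $j<i$ of that part, and $v_i(y)$ vanishes there.

Order the atoms lexicographically by $(v_1(x),\ldots,v_N(x))$. Break ties
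lexicographically by the list $p(Z),p(B_1),p(B_2),\ldots$, in which the blocks
appear in order of their least pivots. Here two sets are compared first by size
and then lexicographically.

We claim that $a(y)$ is the first atom below $y$. Since $v_i(a(y))=v_i(y)$ for all
$i$, no atom below $y$ has an earlier sequence of vectors,
by~\eqref{equation_reduction}. For the tie-break, the zero block of $a(y)$ has the
least possible size and the least possible pivots. After that, each successive
block of $a(y)$ has the least possible size, and the least possible pivots, among
the choices containing the least unused pivot. This proves the claim.
Consequently, a cover $z$ of an atom $x$ is old exactly when $a(z)\ne x$.

\emph{Condition (R1).} Let $z$ be an edge of $[x,\ho]\cong O(P_x)$, merging blocks
$B<C$. As this is a cover relation of $P_x$, there is an arrow $B\to C$. Hence
some vector in the reduced basis of $B$ is non-zero at a pivot of $C$. That vector
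is not in the reduced basis of $B+C$, so $a(z)\neq x$. All edges are therefore
old, and Lemma~\ref{lemma_cone} gives a recursive atom ordering of $[x,\ho]$ with
the old covers first.

\emph{Condition (R2).} Suppose that $y\ge x$ lies above no old cover of $x$. We
must show that $x=a(y)$. The element $y$ lies above no edge. By (E1), merging any
two parts $A$ and $A'$ of $x$ that lie in the same part of $y$ gives a cover
$z\le y$, and $a(z)=x$ by assumption. This has three consequences.
\begin{itemize}
\item The reduced bases of $A$ and $A'$ together form the reduced basis of $A+A'$.
\item If $A$ is the zero block, then $\dim A=k$ and its pivots precede those of
$A'$.
\item If both are blocks, then the pivots of one precede those of the other, and
the earlier one has dimension $t$.
\end{itemize}
Being reduced is a condition on pairs of vectors. So the reduced bases of the
parts of $x$ inside a part of $y$ together form the reduced basis of that part.
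They occur consecutively in it. If the zero block of $y$ is split, the first group
is the zero block of $x$ and has size $k$. All blocks except the last have
dimension $t$. The last block has dimension less than $2t$, and an unsplit zero
block has dimension less than $k+t$, because $x$ is an atom. Hence $x=a(y)$.
\end{proof}

\section{Concluding remarks}

Our results concern the Dowling lattice of the trivial group, which is the case in
which~\cite{ER} relates M\"obius functions to permutations. We have not found a
common refinement of the parameter $q$ and the order $s$ of the group. One can
attach group labels to the pivots, but the proofs of
Theorem~\ref{theorem_lattice} and Lemma~\ref{lemma_cone} do not carry over. Is
there a shellable lattice that specializes to $\Pi_m^{r,k+1}(q)$ at $s=1$ and to
the restricted Dowling lattice at $q=1$?

The construction depends on an ordered basis. The diagonal matrices act on
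$\Pi_{N+1}(q)$, but the natural action of $GL_N(\F_q)$ on decompositions does not
preserve it. That group does act on the homology of the proper part of
$\Pi_m^{r,k+1}(q)$, through the equivalence of
Theorem~\ref{theorem_equivalence}. It would be interesting to describe this action
directly, in terms of a basis coming from the shelling.

Does the $EL$-labeling of Wachs extend to $\Pi_m^{r,k+1}(q)$? One would hope for a
labeling in which exactly $q^{\inv(\sigma)}$ falling chains correspond to each
permutation $\sigma$. Finally, are the posets of
Corollary~\ref{corollary_descent} shellable for every descent set?

\end{document}
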